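\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\rG}{\mathrm G}
\newcommand{\rH}{\mathrm H}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\mg}{\mathfrak g}
\newcommand{\hg}{\hat{\mathfrak g}}
\newcommand{\mh}{\mathfrak h}
\newcommand{\mk}{\mathfrak k}
\newcommand{\ml}{\mathfrak l}
\newcommand{\mm}{\mathfrak m}
\newcommand{\mn}{\mathfrak n}
\newcommand{\mq}{\mathfrak q}
\newcommand{\mr}{\mathfrak r}
\newcommand{\ms}{\mathfrak s}
\newcommand{\mt}{\mathfrak t}
\newcommand{\mz}{\mathfrak z}
\newcommand{\uu}{\mathfrak u}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\iso}{\mathfrak{iso}}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\la}{\langle}
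\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lm}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[teo]{Example}
\newtheorem{remark}[teo]{Remark}

\begin{document}

\title{$\rG_2$-instantons on $7$-dimensional Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the left-invariant $\rG_2$-structures whose characteristic connection is a $\rG_2$-instanton. The Lie group is arbitrary, and the structure is only required to possess a characteristic connection. Up to twisting the bracket by one derivation, the solutions form eight explicit families, all of them naturally reductive. This extends the classification of Clarke, del Barco and Moreno, which concerns coclosed structures on $2$-step nilpotent groups. We also show that, on a unimodular solvable Lie group, no other connection on the line through the Levi-Civita and the characteristic connections is an instanton, except for the Levi-Civita connection of a flat metric.
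\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gauge theory in dimensions greater than four, as proposed by Donaldson and Thomas \cite{DT}, replaces anti-self-duality by a linear condition on the curvature coming from a geometric structure. In dimension $7$ this is a $\rG_2$-structure, that is, a $3$-form which in suitable coframes reads
\begin{equation}\label{eq:phi}
\varphi=e^{127}+e^{347}+e^{567}+e^{135}-e^{146}-e^{236}-e^{245}.
\end{equation}
A connection with curvature $R$ is a \emph{$\rG_2$-instanton} when $R\wedge\star\varphi=0$. Instantons on the tangent bundle are of special interest because they enter the heterotic equations of motion (see \cite{FIUV,IvIv}).

The structure $\varphi$ is called \emph{integrable} if $\dd\star\varphi=\theta\wedge\star\varphi$ for some $1$-form $\theta$, the Lee form. Friedrich and Ivanov \cite{FI} showed that these are exactly the $\rG_2$-structures preserved by a metric connection with skew-symmetric torsion $T$. This \emph{characteristic connection} $\nabla$ is unique. It is the member $\lambda=1$ of the family $\nabla^\lambda=\nabla^g+\frac\lambda2T$, where $\nabla^g$ is the Levi-Civita connection.

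Clarke, del Barco and Moreno \cite{CdBM} classified the left-invariant coclosed structures ($\theta=0$) on $2$-step nilpotent Lie groups for which $\nabla$ is an instanton. They proved that these are naturally reductive, and that no $\lambda\ne1$ gives an instanton in that setting. Later, Ivanov, Petkov and Ugarte \cite{IPU} proved that the instanton condition for $\nabla$ implies $\nabla T=0$ when $\nabla\theta=0$, and also on compact manifolds with $\theta$ coclosed and $\la T,\varphi\ra$ constant. Moroianu and Semmelmann \cite{MS}, continuing work of Friedrich \cite{Fr}, classified the $\rG_2$-structures with $\nabla T=0$ up to torsion-free, nearly parallel and naturally reductive ones. Storm \cite{St} classified the naturally reductive spaces of dimension $7$, but, as pointed out in \cite{MS}, it is not apparent from that list which have holonomy in $\rG_2$. Non-coclosed instantons on a nilpotent group are found in \cite{IvIv,dBFM}.

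In this paper we solve the classification problem for all Lie groups and all integrable structures. We need some notation to state the result. Vectors and $1$-forms are identified by the metric. We set $H=\la e^1,\dots,e^4\ra$, $V=\la e^5,e^6,e^7\ra$ and, for $i=1,2,3$,
\[
\xi_i=e^{i+4},\quad z_i=e^{2i-1}+\ii e^{2i},\qquad
\sigma_1^\pm=e^{13}\mp e^{24},\quad \sigma_2^\pm=\mp e^{14}-e^{23},\quad \sigma_3^\pm=e^{12}\pm e^{34}.
\]
In structure equations, $(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$, and $\vartheta_1,\vartheta_2,\vartheta_3$ always denote $1$-forms satisfying the equations $\dd\vartheta_i=\vartheta_j\wedge\vartheta_k$ of $\su(2)$.

Let $D$ be a derivation of a Lie algebra $\mg$ which annihilates $\varphi$, and let $\eta\in\mg^*$ be closed with $\eta\circ D=0$. Then
\begin{equation}\label{eq:twist}
[X,Y]'=[X,Y]+\eta(X)DY-\eta(Y)DX
\end{equation}
is a Lie bracket, which we call a \emph{twist} of $\mg$. The trivial twist is allowed. Twists are a special case of the modifications of Gordon and Wilson \cite{GW}.

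\begin{teo}\label{teo:main}
Let $\varphi$ be a left-invariant $\rG_2$-structure on a Lie group with Lie algebra $\mg$. Then $\varphi$ is integrable and its characteristic connection is a $\rG_2$-instanton if and only if, in some basis where $\varphi$ has the form \eqref{eq:phi}, $\mg$ is a twist of one of the following Lie algebras. Here $\nu\neq0$ and $\kappa>0$.
\begin{enumerate}
\item $\dd e^1=\dots=\dd e^6=0$ and $\dd e^7=a(e^{12}-e^{56})+b(e^{34}-e^{56})$, with $(a,b)\ne(0,0)$.
\item $\dd e^1=\dots=\dd e^4=0$ and $\dd\xi_i=\nu\sigma_i^+$.
\item $\R^7$, $\su(2)\oplus\R^4$ or $\su(2)\oplus\su(2)\oplus\R$, with any basis which is orthonormal for an $\ad$-invariant metric.
\item $\dd e^7=0$ and $z_i=p\alpha_i+q\beta_i$, where $p,q\in\C$ are independent over $\R$ and the real forms $\alpha_i,\beta_i$ satisfy one of
\begin{enumerate}
\item $\dd\alpha_i=0$, $\dd\beta_i=\alpha_j\wedge\alpha_k$;
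\item $\dd\alpha_i=\alpha_j\wedge\alpha_k$, $\dd\beta_i=0$;
\item $\dd\alpha_i=\alpha_j\wedge\alpha_k+\varepsilon\beta_j\wedge\beta_k$, $\dd\beta_i=\alpha_j\wedge\beta_k+\beta_j\wedge\alpha_k$, with $\varepsilon\in\{1,0,-1\}$;
\item $(\alpha_i)=(\beta_2-\vartheta_1,-\beta_1-\vartheta_2,-\vartheta_3)$, $(\dd\beta_i)=(\beta_3\wedge\beta_1,\beta_3\wedge\beta_2,0)$.
\end{enumerate}
\item For some $u_1,u_2\in V$ such that $u=u_1+u_2$ satisfies $\la u,u_1\ra>0$,
\[
\dd z_1=\ii(u-\gamma)\wedge z_1,\quad \dd z_2=\ii\gamma\wedge z_2,\quad \dd v=\la v,u_1\ra e^{12}+\la v,u_2\ra e^{34}\quad(v\in V),
\]
where either $\gamma\in V$ and $\la\gamma,u_1\ra=\la u-\gamma,u_2\ra=0$, or $\gamma=\kappa e^4$ and $\kappa^2=-\la u,u_2\ra$.
\item $(\xi_i)=(\rho\vartheta_1,\rho\vartheta_2,\nu(\vartheta_3-b_3))$, where $\rho=(\nu^{-2}+s)^{-1/2}$ and either
\begin{enumerate}
\item $(\dd e^1,\dots,\dd e^4)=(0,\kappa_1e^{12},0,\kappa_2e^{34})$, $b_3=\kappa_1e^2+\kappa_2e^4$, $s=\kappa_1^2+\kappa_2^2$, with $\kappa_1,\kappa_2\ge0$; or
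\item $(\dd e^1,\dots,\dd e^4)=\kappa(0,2\sigma_3^+,e^{13},e^{14})$, $b_3=3\kappa e^2$, $s=12\kappa^2$.
\end{enumerate}
\item $\xi_i=\nu(\vartheta_i-b_i)$, where either
\begin{enumerate}
\item $(\dd e^1,\dots,\dd e^4)=\kappa(0,e^{12},e^{13},e^{14})$, $(b_i)=\kappa(e^3,-e^4,e^2)$; or
\item $(\dd e^1,\dots,\dd e^4)=\kappa(0,2\sigma_3^-,e^{13},e^{14})$, $(b_i)=\kappa(2e^3,-2e^4,e^2)$.
\end{enumerate}
\item One of the semidirect products
\begin{enumerate}
\item $\xi_i=\nu\vartheta_i$ and $\dd x=\frac12\sum_i\vartheta_i\wedge(x\ip\sigma_i^\pm)$ for $x\in H$, with a fixed choice of sign;
\item $\xi_i=\nu(\vartheta_i+\kappa f_i)$, $\dd e^1=0$, $\dd f_i=\kappa e^1\wedge f_i+\vartheta_j\wedge f_k-\vartheta_k\wedge f_j$, where $(f_i)=(e^3,-e^4,e^2)$.
\end{enumerate}
\end{enumerate}
\end{teo}

The families overlap for special values of the parameters. The list of \cite{CdBM} consists of (1), which is due to \cite{FIUV}, of (2), and of the coclosed members of (4a). The non-coclosed examples of \cite{IvIv,dBFM} just mentioned lie in (4a). Many of the other underlying manifolds are known as geometries with parallel torsion: see \cite{AFF,Sch} for (4), \cite{Fr,MS} for (6), and \cite{ADS} for (7). What is new is the completeness of the list, together with the determination of all the Lie group structures that occur. In particular, there are no solutions on nilpotent groups of step at least $3$, nor on non-unimodular solvable groups (Corollary \ref{cor:solv}).

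In \cite{CdBM}, natural reductivity is read off from the classification. We prove it first, for every Lie group, and use it to obtain the classification.

\begin{teo}\label{teo:natred}
If the characteristic connection of a left-invariant integrable $\rG_2$-structure on a simply connected Lie group $G$ is a $\rG_2$-instanton, then its torsion and its curvature are parallel. Hence $(G,g)$ is naturally reductive, with canonical connection $\nabla$.
\end{teo}

Finally, the rigidity of the parameter $\lambda$ holds far beyond the $2$-step nilpotent coclosed case.

\begin{teo}\label{teo:lambda}
Let $\varphi$ be a left-invariant integrable $\rG_2$-structure on a unimodular Lie group $G$. Assume that $G$ is solvable or, more generally, that $g$ has non-positive scalar curvature. For $\lambda\ne1$, the connection $\nabla^\lambda$ is a $\rG_2$-instanton if and only if $g$ is flat and $\nabla^\lambda=\nabla^g$.
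\end{teo}

The curvature assumption cannot be removed, since $\nabla^{-1}$ is flat in family (3). We do not classify the instantons with $\lambda\ne1$ on non-unimodular groups or in positive scalar curvature.

Section \ref{sec:prelim} fixes the notation. In Section \ref{sec:par} we show that the instanton condition is equivalent to $\nabla T=0$ on every homogeneous space. Section \ref{sec:nec} proves Theorem \ref{teo:natred} and reduces the classification to a problem on simply transitive groups, which is solved in Section \ref{sec:class}. Section \ref{sec:lambda} contains the proof of Theorem \ref{teo:lambda}.

\section{\texorpdfstring{$\rG_2$}{G2}-Structures on Lie Groups}\label{sec:prelim}

\subsection{Preliminaries on \texorpdfstring{$\rG_2$}{G2}-Structures}
The monomials $e^{i_1\dots i_p}$ are orthonormal, and repeated tensor indices are summed. A $2$-form $\alpha$ is identified with the endomorphism $X\mapsto X\ip\alpha$, whose action on tensors is denoted by a dot. We write
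\[
\omega_j=e^{2j-1}\wedge e^{2j},\qquad \omega=\omega_1+\omega_2+\omega_3,\qquad \Omega=z_1\wedge z_2\wedge z_3,
\]
so that $\varphi=\omega\wedge e^7+\re\Omega$ and $\psi:=\star\varphi=\frac12\omega^2+\im\Omega\wedge e^7$. A $2$-form $\alpha$ lies in $\mg_2$ if and only if $\alpha\wedge\psi=0$, or equivalently $\alpha_{ij}\psi_{ijab}=-2\alpha_{ab}$. To a $4$-form $\Theta$ we associate the bilinear form $\hat\Theta(X,Y)=\la X\ip\Theta,Y\ip\psi\ra$. The map $\Theta\mapsto\hat\Theta$ is injective, being non-zero on each of the three inequivalent summands of $\Lambda^4$.

Let $\varphi$ be integrable. We put $R(X,Y,Z,W)=g(R_{X,Y}Z,W)$ and $\Ric_{jk}=R_{ijki}$ for the curvature of $\nabla$, and
\[
\sigma_T=\tfrac12\sum_s(e_s\ip T)\wedge(e_s\ip T),\qquad N=\dd T-2\sigma_T=\sum_se^s\wedge\nabla_{e_s}T.
\]
Let $S$ be the symmetric part of $\nabla\theta$. Note that
\begin{equation}\label{eq:isig}
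Z\ip\sigma_T=-(Z\ip T)\cdot T.
\end{equation}
We use the following identities, for which we refer to \cite{FI} and \cite[\S\S2--4]{IPU}. One has $\theta(X)=-\la T,X\ip\psi\ra$, $\dd\theta\in\mg_2$, and
\begin{gather}
R_{iabc}+R_{ibca}+R_{icab}=\nabla_iT_{abc}+(\tfrac12N+\sigma_T)_{iabc},\label{eq:bianchi}\\
\Ric=\tfrac12\hat N+\hat\sigma_T-\nabla\theta,\quad \Ric_{ij}-\Ric_{ji}=-\delta T_{ij},\quad \Ric^g(Z,Z)=\Ric(Z,Z)+\tfrac12|Z\ip T|^2.\label{eq:ric}
\end{gather}
If $\la T,\varphi\ra$ is constant, then also
\begin{equation}\label{eq:delT}
\delta T_{ij}=\nabla_i\theta_j-\nabla_j\theta_i=(\dd\theta-\theta\ip T)_{ij}.
\end{equation}
If $\nabla$ is an instanton, it satisfies the Yang--Mills equation with torsion \cite[Lemma 5.2]{IPU},
\begin{equation}\label{eq:YM}
\nabla_iR_{iabc}=\theta_iR_{iabc}.
\end{equation}

\subsection{Subalgebras of \texorpdfstring{$\mg_2$}{g2}}
The stabilizer of $V$ in $\mg_2$ is $\so(4)=\su(2)_c\oplus\su(2)_-$. Here $\su(2)_-$ is spanned by the $\sigma_i^-$, and $\su(2)_c$ by the forms $h_i=\sigma_i^+-2\xi_j\wedge\xi_k$. We have $[\sigma_i^\pm,\sigma_j^\pm]=-2\sigma_k^\pm$. The stabilizer of $e_7$ is $\su(3)$, and $\mt=\{\sum t_j\omega_j:\sum t_j=0\}$ is a Cartan subalgebra. Up to conjugation, the non-zero subalgebras of $\mg_2$ are the following (see \cite{Fr}):
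\begin{itemize}
\item[(I)] the non-zero subalgebras of $\mt$;
\item[(II)] $\su(2)_-$ and $\uu(2)=\su(2)_-\oplus\R h_3$;
\item[(III)] $\su(2)_c\oplus\ml_-$, where $\ml_-$ is $0$, $\R\sigma_3^-$ or $\su(2)_-$;
\item[(IV)] the algebra $\so(3)\subset\su(3)$ of real matrices;
\item[(V)] $\su(3)$, the irreducible $\so(3)$, and $\mg_2$.
\end{itemize}
Those of types (I)--(IV) are conjugate into $\so(4)$.

Let $\mathsf b:S^2\Lambda^2\to\Lambda^4$ be given by $\mathsf b(\alpha\otimes\alpha)=\alpha\wedge\alpha$, and let $S^2_0$ denote trace-free symmetric tensors.

\begin{lm}\label{lm:ker}
The kernel of $\mathsf b$ on $S^2\so(4)$ is $S^2_0\su(2)_-$.
\end{lm}
\begin{proof}
Write $W=\sum p_{ab}h_a\otimes h_b+\sum q_{ab}(h_a\otimes\sigma_b^-+\sigma_b^-\otimes h_a)+\sum r_{ab}\sigma_a^-\otimes\sigma_b^-$. The component of $\mathsf b(W)$ in $\Lambda^2V\otimes\Lambda^2H$ is $-4\sum(\xi_a\ip e^{567})\wedge(p_{ab}\sigma_b^++q_{ab}\sigma_b^-)$. It vanishes only if $p=q=0$, and then $\mathsf b(W)=-2\tr(r)e^{1234}$.
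\end{proof}

\subsection{Left-Invariant Structures}
Lie groups are taken simply connected. We regard $\mg$ as a Lie bracket on $\R^7$ with the fixed form \eqref{eq:phi}, so that isomorphisms are given by elements of $\rG_2$. An invariant connection preserving $\varphi$ is a linear map $\Psi:\mg\to\mg_2$, with curvature $R_{X,Y}=[\Psi_X,\Psi_Y]-\Psi_{[X,Y]}$. Its torsion is the $3$-form $T$ exactly when $[X,Y]=\Psi_XY-\Psi_YX-T(X,Y)$. Writing $\Psi\wedge x=\sum_se^s\wedge\Psi_{e_s}x$, this reads
\begin{equation}\label{eq:str}
\dd x=\Psi\wedge x+x\ip T,\qquad x\in\mg^*.
\end{equation}
We call $\mg$ an \emph{instanton algebra} if $\varphi$ is integrable and $\nabla$ is a $\rG_2$-instanton.

Two standard facts will be used. A Ricci-flat left-invariant metric is flat \cite{AK}. Also, $\Ric^g$ cannot be positive definite: by Myers' theorem $\mg$ would be semisimple, which is impossible in dimension $7$.

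\section{The Instanton Condition on Homogeneous Spaces}\label{sec:par}

In this section $\varphi$ is an integrable $\rG_2$-structure with a transitive group of automorphisms. Thus all its scalar invariants are constant. Set
\[
t=\tfrac12(\lambda-1),\qquad P_{ijab}=\nabla_iT_{jab}-\nabla_jT_{iab},\qquad Q_{ijab}=T_{ijs}T_{abs}.
\]
Expanding the curvature of $\nabla^\lambda=\nabla+tT$ gives
\begin{equation}\label{eq:Rlam}
R^\lambda=R+tP+t(1+t)Q-t^2\sigma_T.
\end{equation}
Let $\top$ denote the exchange of the two pairs of indices. Since $P+P^\top=N$ and the Riemannian curvature ($t=-\frac12$) is symmetric,
\begin{equation}\label{eq:Rtop}
R-R^\top=P-\tfrac12N.
\end{equation}

\begin{lm}\label{lm:contr}
If $\nabla^\lambda$ is a $\rG_2$-instanton, then for all $X,Y$,
\begin{equation}\label{eq:contr}
\big((1+4t)\hat N+4(1+t)S+2t(1-2t)\hat\sigma_T\big)(X,Y)+4t(1+t)\la X\ip T,Y\ip T\ra=0.
\end{equation}
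\end{lm}
\begin{proof}
Since $\nabla\varphi=0$, we have $R^\top\in\mg_2\otimes\Lambda^2$. Hence $\mg_2\otimes\Lambda^2$ also contains
\[
R^\lambda-R^\top=(1+t)P-\tfrac12N+t(1+t)Q-t^2\sigma_T.
\]
The contraction $\mathsf c(A)_{bc}=A_{ijab}\psi_{ijac}+2A_{acab}$ vanishes on $\mg_2\otimes\Lambda^2$. It sends a $4$-form $\Theta$ to $6\hat\Theta$, and $\mathsf c(Q)_{bc}=2(\hat\sigma_T)_{bc}+4\la e_b\ip T,e_c\ip T\ra$. Moreover,
\[
6\hat N_{bc}=3\nabla_iT_{jab}\psi_{ijac}-6\nabla_b\theta_c,\qquad P_{acab}=-\delta T_{bc}.
\]
Together with \eqref{eq:delT} these give $\mathsf c(P)=4\hat N+4S$, and \eqref{eq:contr} follows.
\end{proof}

\begin{pro}\label{pro:par}
The characteristic connection of a homogeneous integrable $\rG_2$-structure is a $\rG_2$-instanton if and only if $\nabla T=0$.
\end{pro}
\begin{proof}
If $\nabla T=0$, then $R=R^\top\in\mg_2\otimes\Lambda^2$ by \eqref{eq:Rtop}.

Conversely, let $R\in\mg_2\otimes\mg_2$. The skew part of $\Ric$ is then a sum of commutators of elements of $\mg_2$. So $\delta T\in\mg_2$, and $\beta:=\theta\ip T\in\mg_2$ by \eqref{eq:delT}. As $\beta$ annihilates both $\theta$ and $\psi$, equation \eqref{eq:isig} gives
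\[
\hat\sigma_T(\theta,\theta)=\la T,\beta\cdot(\theta\ip\psi)\ra=0.
\]
Lemma \ref{lm:contr} with $t=0$ says that $\hat N=-4S$, and $S(\theta,\theta)=0$ because $|\theta|$ is constant. Therefore $\Ric(\theta,\theta)=0$ by \eqref{eq:ric}.

Since $\nabla_i\theta_i$ is constant, the Ricci identity and $\delta\delta T=0$ give, respectively,
\[
\nabla_i\nabla_j\theta_i=\Ric_{jk}\theta_k-\tfrac12T_{jab}\delta T_{ab},\qquad \nabla_i\delta T_{ij}=\tfrac12T_{jab}\delta T_{ab}.
\]
Adding them and using \eqref{eq:delT}, we get $\nabla_i\nabla_i\theta_j=\Ric_{jk}\theta_k$. Hence
\[
0=\tfrac12\nabla_i\nabla_i|\theta|^2=|\nabla\theta|^2+\Ric(\theta,\theta)=|\nabla\theta|^2.
\]

Now \cite[Theorem 1.1]{IPU} applies. In our situation its proof is short. We have $\hat N=-4S=0$, so $N=0$. By \eqref{eq:bianchi}, \eqref{eq:isig} and the constancy of $|T|$, the $1$-form $R_{iabc}T_{abc}$ vanishes. Taking its divergence and using \eqref{eq:YM}, \eqref{eq:bianchi} and $N=0$, we obtain $0=3R_{iabc}\nabla_iT_{abc}=\nabla_iT_{abc}\nabla_iT_{abc}$.
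\end{proof}

\begin{cor}\label{cor:crit}
A Lie algebra $\mg$ is an instanton algebra if and only if \eqref{eq:str} holds for some $3$-form $T$ and some linear map $\Psi:\mg\to\mg_2$ such that $\Psi_X\cdot T=0$ for all $X$. Every twist of an instanton algebra is an instanton algebra.
\end{cor}
\begin{proof}
The first claim restates Proposition \ref{pro:par}. The derivation $D$ in \eqref{eq:twist} annihilates $\varphi$, hence also $T$. The twisted bracket satisfies \eqref{eq:str} with the same $T$ and with $\Psi+\eta\otimes D$.
\end{proof}

For an instanton algebra, we denote by $\ml\subset\mg_2$ the subalgebra generated by $\Psi(\mg)$. Then $T$ is $\ml$-invariant, and \eqref{eq:Rtop}, \eqref{eq:bianchi} and \eqref{eq:ric} give
\begin{equation}\label{eq:Rl}
R\in S^2\ml,\qquad \mathsf b(R)=2\sigma_T,\qquad \Ric^g(Z,Z)=\hat\sigma_T(Z,Z)+\tfrac12|Z\ip T|^2.
\end{equation}
In particular, by \eqref{eq:isig},
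\begin{equation}\label{eq:e7}
(e_7\ip T)\cdot T=0\qquad\text{if }\ml\subset\su(3).
\end{equation}

\section{The Instanton Condition on Lie Algebras}\label{sec:nec}

\subsection{Necessary Conditions}
Let $\mg$ be an instanton algebra. Suppose for the moment that
\begin{equation}\label{eq:Tsplit}
\ml\subset\so(4),\qquad T=c\,e^{567}+\sum_i\xi_i\wedge F_i,\qquad F_i\in\Lambda^2H.
\end{equation}
Then
\begin{equation}\label{eq:sigsplit}
2\sigma_T=\sum_iF_i\wedge F_i+2\sum_i\xi_j\wedge\xi_k\wedge(cF_i-[F_j,F_k]).
\end{equation}
For $x\in H$, equation \eqref{eq:str} becomes $\dd x=\Gamma\wedge x$, where $\Gamma=\Psi|_H-\sum\xi_i\otimes F_i$ has values in $\so(H)$. So $V$ is a subalgebra, the metric on $H$ descends to a local leaf space $B$ of $V$, and $\Gamma$ is the pull-back of the Levi-Civita connection of $B$. This is an instance of the submersions of \cite{CMS}. We call $B$ the \emph{base}. Since $\xi_i([X,Y])=-F_i(X,Y)$ for $X,Y\in H$, its curvature is
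\begin{equation}\label{eq:RB}
R^B=R|_H-\sum_iF_i\otimes F_i.
\end{equation}

Recall that $B$ is Einstein exactly when $R^B=\sum r^+_{ab}\sigma^+_a\otimes\sigma^+_b+\sum r^-_{ab}\sigma^-_a\otimes\sigma^-_b$. With our signs, the scalar curvature is $-8\tr r^+=-8\tr r^-$. The Weyl tensors $W^\pm$ correspond to the trace-free parts of $r^\pm$.

\begin{lm}\label{lm:base}
Assume \eqref{eq:Tsplit}.
\begin{enumerate}
\item[(i)] $R$ is determined by $T$ and by the tensor $W^-$ of the base.
\item[(ii)] If $B$ is Einstein, then $\Gamma_X\cdot R^B=0$ for all $X\in\mg$.
\item[(iii)] If $B$ is Einstein and $W^+=0$ or $W^-=0$, then its scalar curvature is not positive.
\end{enumerate}
\end{lm}
\begin{proof}
Part (i) follows from Lemma \ref{lm:ker}, \eqref{eq:Rl} and \eqref{eq:RB}. Right-invariant vector fields project to Killing fields which span $TB$, so $B$ is locally homogeneous. By Jensen's theorem \cite{Je} (see \cite[\S7]{De}), a locally homogeneous Einstein $4$-manifold is locally symmetric. This gives (ii).

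If (iii) failed, $B$ would be locally $S^4$ or $\C\mathrm P^2$, and a quotient of $\mg$ would be a transitive subalgebra of $\so(5)$ or $\su(3)$. It would be proper, since $\dim\mg=7$. But a proper subalgebra of dimension at least $4$ is reducible on $\R^5$ or $\C^3$, respectively, so it is not transitive.
\end{proof}

The next result contains Theorem \ref{teo:natred}.

\begin{pro}\label{pro:natred}
The curvature $R$ of an instanton algebra is $\ml$-invariant. If $T\neq0$, then $\ml$ is not of type \textup{(V)}, and if $\ml$ is of type \textup{(IV)}, then $e_7\ip T=0$.
\end{pro}
\begin{proof}
If $T=0$, then $g$ is Ricci-flat and so $R=0$. Assume $T\ne0$. If $\ml$ is irreducible on $\R^7$, then $T$ is a multiple of $\varphi$. Since $\sigma_\varphi=3\psi$, \eqref{eq:Rl} gives $\Ric^g>0$, which is impossible.

Let $\ml$ be $\su(3)$ or of type (IV). Then $T=a\,\omega\wedge e^7+T_0$ with $T_0\in\Lambda^3\R^6$. The action of $\omega$ on $\Lambda^3\R^6$ is invertible, so $aT_0=0$ by \eqref{eq:e7}. If $a\ne0$, then $\sigma_T=\frac12a^2\omega^2$, and again $\Ric^g>0$. Thus $a=0$.

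Suppose that $\ml=\su(3)$. Then $T=\re(m\Omega)$ with $m\neq0$, and $\dd e^7=0$. The ideal $\R^6$ of $\mg$ therefore carries a strictly nearly K\"ahler structure, with canonical connection $\Psi|_{\R^6}$. Its group is compact, so it is $S^3\times S^3$. By Butruille's classification \cite{Bu}, the structure is the $3$-symmetric one, whose holonomy algebra is $\so(3)$. This algebra is normalized by $\Psi(\R^6)$, as for any invariant connection. It is also normalized by $\Psi_{e_7}=\ad_{e_7}$, which is a derivation preserving the structure. So $\so(3)$ is an ideal of $\su(3)$, a contradiction.

We may now assume $\ml\subset\so(4)$. Write $R=R_0+W$, where $R_0$ is the orthogonal projection of $R$ to the $\ml$-invariant part of $S^2\ml$. As $\sigma_T$ is invariant, $\mathsf b(W)=0$. By Lemma \ref{lm:ker}, $W\in S^2_0(\ml\cap\su(2)_-)$, and this space is zero unless $\su(2)_-\subset\ml$.

In the latter case, invariance under $\su(2)_-$ forces \eqref{eq:Tsplit} with all $F_i$ self-dual. It also shows that $R_0$ has no component in $\su(2)_c\otimes\su(2)_-$. So $B$ is Einstein, with $W^-=W$. The anti-self-dual parts of the $\Gamma_X$ are those of the $\Psi_X$, and they generate $\su(2)_-$. By Lemma \ref{lm:base}(ii), $W$ is $\su(2)_-$-invariant, hence zero.
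\end{proof}

The proof also shows that $B$ is Einstein with $W^-=0$ whenever $\su(2)_-\subset\ml\subset\so(4)$.

\begin{pro}\label{pro:forms}
Let $\mg$ be an instanton algebra with $T\ne0$ and $\ml\ne0$. Up to isomorphism, one of the following holds:
\begin{itemize}
\item[(A)] $T=e^7\wedge\sum a_j\omega_j$, and either $\ml\subset\mt$, or $\ml=\uu(2)$ and $a_1=a_2$;
\item[(B)] $T=u_1\wedge\omega_1+u_2\wedge\omega_2$ with $u_1,u_2\in V$, and $\ml=\R\sigma_3^-$;
\item[(C)] $T=c\,e^{567}+a\sum\xi_i\wedge\sigma_i^+$, and either $\ml$ is of type \textup{(III)}, or $\ml=\su(2)_-$ and $a=0$;
\item[(D)] $e_7\ip T=0$ and $\ml$ is of type \textup{(IV)}.
\end{itemize}
\end{pro}
\begin{proof}
The forms in (C) are exactly the $\su(2)_c$-invariant $3$-forms. By Proposition \ref{pro:natred}, only types (I) and (II) remain.

Let $\ml$ be $\R\sigma_3^-$ or $\su(2)_-$. Then \eqref{eq:Tsplit} holds, with each $F_i$ commuting with $\ml$. Since $\mathsf b(R)\in\Lambda^4H$, equation \eqref{eq:sigsplit} gives $[F_j,F_k]=cF_i$.

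Suppose $c\ne0$. Either all the $F_i$ vanish, which gives (A) or (C), or the forms $-\frac2cF_i$ are obtained by rotating the $\sigma_i^+$. In the second case $R^B=R-\frac{c^2}4\sum\sigma_i^+\otimes\sigma_i^+$, contradicting Lemma \ref{lm:base}(iii).

Suppose $c=0$. The self-dual parts of the $F_i$ commute, so after acting by $\SU(2)_c$ they are multiples of $\sigma_3^+$. Then $T$ is as in (B). If $\ml$ were $\su(2)_-$, we would have $u_1=u_2\ne0$, $W^-=0$ and $R^B=R-|u_1|^2\sigma_3^+\otimes\sigma_3^+$. This contradicts Lemma \ref{lm:base}(iii) too.

In the remaining cases we may assume that $T$ is $\mt$-invariant. Indeed, the non-zero weights of $\mt$ on $3$-forms are $\pm t_j$, $\pm2t_j$ and $t_i-t_j$. Up to conjugation, the only lines of $\mt$ on which one of them vanishes are $\R\sigma_3^-$, treated above, and $\R h_3$. The additional invariants of $h_3$ lie in $e^7\wedge\su(2)_-$, and they are removed by acting with $\SU(2)_-$. Hence
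\[
T=e^7\wedge F+\re(m\Omega),\qquad F=\sum a_j\omega_j,\quad m\in\C,
\]
with $a_1=a_2$ if $\ml=\uu(2)$. Put $\mu=\sum a_j$. Then $\mu m=0$ by \eqref{eq:e7}, and $2\sigma_T=F\wedge F+2|m|^2\omega^2$. By Lemma \ref{lm:ker},
\begin{equation}\label{eq:RA}
R=F\otimes F-\mu\sum_ja_j\,\omega_j\otimes\omega_j-2|m|^2\sum_{i<j}(\omega_i-\omega_j)\otimes(\omega_i-\omega_j)+W,\qquad W\in S^2_0\su(2)_-,
\end{equation}
because the explicit part lies in $S^2\mt$ and has image $2\sigma_T$ under $\mathsf b$. If $m\ne0$, then \eqref{eq:RB} gives
\[
R^B=-|m|^2\Big(\sum_i\sigma_i^+\otimes\sigma_i^++3\sigma_3^-\otimes\sigma_3^-\Big)+W,
\]
which is excluded by Lemma \ref{lm:base}(iii). So (A) holds.
\end{proof}

\subsection{Lie Algebras with Given Torsion and Curvature}\label{ss:compl}
Fix the pair $(T,R)$ of an instanton algebra. Let $\mk\subset\mg_2$ be a subalgebra which contains $\ml$ and annihilates $T$ and $R$. Nomizu's construction gives a Lie algebra
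\[
\hg=\mk\oplus\R^7,\qquad [D,X]=DX,\qquad [X,Y]=-R_{X,Y}-T(X,Y)\qquad(D\in\mk,\ X,Y\in\R^7).
\]
It is the Lie algebra of a connected group $\hat G$ of $\varphi$-preserving diffeomorphisms of $M=G$, which acts transitively with isotropy algebra $\mk$ \cite[Chapters VI and X]{KN}. By a \emph{complement} we mean a subalgebra of $\hg$ complementary to $\mk$.

Any instanton algebra with the pair $(T,R)$ and with $\Psi$ valued in $\mk$ embeds as a complement, by $X\mapsto X+\Psi_X$. Conversely, a complement is the graph of a map $\Psi:\R^7\to\mk$, so it is an instanton algebra by Corollary \ref{cor:crit}. Its group acts on $M$ by isometries with an open orbit, hence transitively. The action is simply transitive because $M$ is simply connected. This has two consequences. The groups of all complements are diffeomorphic. Also, every $\hat G$-conjugate of a complement is conjugate to it by the isotropy group, so it is again a complement and defines an isomorphic instanton algebra.

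The following lemma is essentially contained in \cite[\S2]{GW}.

\begin{lm}\label{lm:nil}
Let $\mk$ be a Lie algebra of skew-symmetric derivations of a nilpotent metric Lie algebra $\mn$. Let $\phi:\mn\to\mk$ be a linear map whose graph $\mg$ is a subalgebra of $\mk\ltimes\mn$. Then $\phi(\mn)$ is abelian, and $\phi$ vanishes on $\phi(\mn)\mn$ and on $[\mn,\mn]$.
\end{lm}
\begin{proof}
The group $G$ acts simply transitively on $\exp\mn$, so it is contractible. A Levi factor of $\mg$ embeds in $\mk$, hence it is compact, hence zero. So $\phi(\mn)$ is solvable, and therefore abelian. We replace $\mk$ by it. Then $[\mg,\mg]\subset\mg\cap\mn=\ker\phi$.

Let $D\in\mk$ and $x\in\mg\cap(D+\mn)$. As $D$ is semisimple, an induction along the lower central series conjugates $x$ into $D+\ker D$ by an element of $\exp\mn$. That element lies in $\exp(\mk)G$, and $\exp\mk$ preserves $D+\ker D$. So there is some $x'\in\mg\cap(D+\ker D)$. Now $\ad_D$ is the semisimple part of $\ad_{x'}$, so it is a polynomial in $\ad_{x'}$ without constant term. Hence $D\mn=[D,\mg]\subset\ker\phi$. Finally, $[X,Y]+\phi(X)Y-\phi(Y)X\in[\mg,\mg]$ for $X,Y\in\mn$, so $[X,Y]\in\ker\phi$.
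\end{proof}

\begin{cor}\label{cor:nil}
An instanton algebra with the same $(T,R)$ as a nilpotent instanton algebra $\mn$ is a twist of $\mn$.
\end{cor}
\begin{proof}
Take for $\mk$ the stabilizer of $(T,R)$ in $\mg_2$. A nilpotent Riemannian Lie group is normal in its isometry group \cite{Wi}, so $\hg=\mk\ltimes\mn$ and Lemma \ref{lm:nil} applies. The abelian algebra $\phi(\mn)\subset\mg_2$ annihilates $(\ker\phi)^\perp$, whose dimension is $\dim\phi(\mn)$. A Cartan subalgebra of $\mg_2$ annihilates only a line. So $\phi$ has rank at most one, that is, $\phi=\eta\otimes D$.
\end{proof}

Next, let $\mathcal X$ be $\R\rH^4$ or $\C\rH^2$ and $\epsilon=0$, or let $\mathcal X=\R\rH^3$ and $\epsilon=1$. Suppose that
\begin{equation}\label{eq:hyp}
\hg=\su(2)\oplus\R^\epsilon\oplus\iso(\mathcal X).
\end{equation}
Suppose also that $M$ is homotopy equivalent to $S^3$, and that $\mk$ projects trivially to $\R^\epsilon$ and fixes a point $o\in\mathcal X$. Let $\mm\oplus\R A\oplus\mn$ be the Langlands decomposition of the stabilizer in $\iso(\mathcal X)$ of a point at infinity, with $\mm$ fixing $o$. Thus $\mm=\so(3)$ for $\R\rH^4$, and $\dim\mm=1$ otherwise. Put
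\[
\mz=\su(2)\oplus\R^\epsilon\oplus\mm\oplus\R A,\qquad \mq=\mz\oplus\mn,\qquad \mk_0=\mk\cap\mq\subset\su(2)\oplus\mm.
\]

\begin{lm}\label{lm:hyp}
Let $\mg$ be a complement which does not contain $\iso(\mathcal X)$. Up to conjugation, $\ms\oplus\mn\subset\mg\subset\mq$, where $\ms\cong\su(2)$ is complementary to $\mk_0$ in $\su(2)\oplus\mm$. If $\ms$ is an ideal of $\su(2)\oplus\mm$, then
\[
\mg_\ms=\ms\oplus\R^\epsilon\oplus\R A\oplus\mn
\]
is a complement, and $\mg$ is a twist of $\mg_\ms$ by an element of $\mk_0$.
\end{lm}
\begin{proof}
The image of $\mg$ in $\iso(\mathcal X)$ is transitive. It is proper, for otherwise a Levi factor of $\mg$ would contain $\iso(\mathcal X)$. A proper connected subgroup of the connected isometry group of $\mathcal X$ fixes a point at infinity or preserves a proper totally geodesic submanifold, possibly a point \cite{CG}. So we may assume $\mg\subset\mq$.

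By transitivity, some $x\in\mg$ has a non-zero component along $A$. After conjugating by $\exp\mn$, we have $x\in\mz$. The eigenvalues of $\ad_x$ are imaginary on $\mz$ and have non-zero real part on $\mn$. Hence $\mg=(\mg\cap\mz)\oplus(\mg\cap\mn)$, and transitivity at $o$ gives $\mn\subset\mg$. As $G$ is homotopy equivalent to $S^3$, the algebra $\mg\cap\mz\cong\mg/\mn$ contains some $\ms\cong\su(2)$. It meets $\mk_0$ trivially, and $\dim\mk_0=\dim\mq-7=\dim\mm$.

If $\ms$ is an ideal of $\su(2)\oplus\mm$, then $\mq=\mk_0\ltimes\mg_\ms$ and $[\mq,\mg_\ms]=\ms\oplus\mn$. So $\mg$ is the graph of a linear map $\mg_\ms/(\ms\oplus\mn)\to\mk_0$. Either its source or its target has dimension one, so $\mg$ is a twist.
\end{proof}

We also record an elementary fact, which holds because every rotation of $\R^3$ has an axis:
\begin{equation}\label{eq:axis}
\text{two graphs of isomorphisms in $\su(2)\oplus\su(2)$ always meet non-trivially.}
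\end{equation}

\section{Examples and Classification}\label{sec:class}

We first verify, by means of Corollary \ref{cor:crit}, that the Lie algebras of Theorem \ref{teo:main} are instanton algebras.

\begin{ex}[Families (1), (3) and (5)]\label{ex:toral}
In (1), take $\Psi=e^7\otimes\dd e^7$ and $T=e^7\wedge\dd e^7$. In (3), take $\Psi=0$ and $T(X,Y)=-[X,Y]$. In (5), one has $\dd\omega_1=\dd\omega_2=0$, $\dd\gamma=\la u,u_2\ra\omega_2$ and $\dd(u-\gamma)=\la u,u_1\ra\omega_1$, so the Jacobi identity holds. Take
\[
\Psi=(\gamma-u_2)\otimes\sigma_3^-,\qquad T=u_1\wedge\omega_1+u_2\wedge\omega_2.
\]
The forms $u-\gamma,e^1,e^2$ define a quotient isomorphic to $\su(2)$. This family includes $\su(2)\oplus\ssl(2,\R)\oplus\R$ and $\su(2)\oplus\mh_3\oplus\R$, where $\mh_3$ is the Heisenberg algebra.
\end{ex}

\begin{ex}[Family (4)]\label{ex:so3}
Write $\R^6=\so(3)\otimes\R^2$, as a module over the algebra of type (IV). In (4a)--(4c) the bracket is $[x\otimes v,y\otimes w]=[x,y]\otimes vw$, for a commutative associative product on $\R^2$. Any commutative product on the Euclidean plane can be written as
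\[
vw=\chi(v)w+\chi(w)v-C(v,w),
\]
with $\chi$ linear and $\la C(\cdot,\cdot),\cdot\ra$ totally symmetric. Indeed, the map from pairs $(\chi,C)$ to products is injective, and both spaces have dimension $6$. Now take $\Psi_{e_7}=0$, $\Psi_{x\otimes v}=\chi(v)\ad_x$ and $T(x\otimes v,y\otimes w)=[x,y]\otimes C(v,w)$, with $e_7\ip T=0$.

In (4a), $\R^6$ is the free $2$-step nilpotent algebra $\mn_{3,2}$. In (4c) it is $\su(2)\oplus\su(2)$, $\su(2)\ltimes\R^3$ or $\ssl(2,\C)$.

For $\varepsilon=-1$ and $\mk=\so(3)$ we have $\hg=\su(2)\oplus\R\oplus\ssl(2,\C)$, with $\mk$ embedded diagonally. If $\vartheta_i$ is the coframe of the first factor, the projection $\hg\to\hg/\mk=\R^7$ is given by $e^7$ and $z_i=p(\alpha_i-\vartheta_i)+q\beta_i$. The equations $(\alpha_i)=(\beta_2,-\beta_1,0)$ define an Iwasawa subalgebra $\R A\oplus\mn$ of $\ssl(2,\C)$. Restricting the coframe to the complement $\su(2)\oplus\R\oplus\R A\oplus\mn$ gives (4d).
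\end{ex}

\begin{ex}[Family (6)]\label{ex:kahler}
Here $\mg=\su(2)\oplus\mr$, where $\mr^*=H$ and $\mr$ has K\"ahler form $\sigma_3^+$. Its group is a product of planes of curvatures $-\kappa_1^2$ and $-\kappa_2^2$ in (6a), and it is $\C\rH^2$ in (6b). The Levi-Civita form $\Gamma$ of $\mr$ has self-dual part $\frac12b_3\otimes\sigma_3^+$. It commutes with $\dd b_3$, which equals $\kappa_1^2\omega_1+\kappa_2^2\omega_2$ or $6\kappa^2\sigma_3^+$, respectively. Put
\[
F=\dd e^7=\nu\rho^{-2}\omega_3-\nu\,\dd b_3,\qquad \Psi=\Gamma-\vartheta_3\otimes\omega_3+e^7\otimes F,\qquad T=e^7\wedge F.
\]
Then \eqref{eq:str} holds and $\Psi_X\cdot T=0$. Moreover $\la F,\omega\ra=\nu^{-1}$, so $\la\Psi,\omega\ra=b_3-\vartheta_3+\nu^{-1}e^7=0$. Hence $\Psi$ has values in $\uu(2)\subset\mg_2$.
\end{ex}

\begin{ex}[Families (2), (7) and (8)]\label{ex:quat}
In these families, $\dd x=\Gamma\wedge x$ for $x\in H$, with $\Gamma=\frac12\sum b_i\otimes\sigma_i^++\Gamma^-$ and $\Gamma^-$ valued in $\su(2)_-$. Moreover,
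\[
\dd\xi_i=a\sigma_i^++c'\xi_j\wedge\xi_k+b_j\wedge\xi_k-b_k\wedge\xi_j.
\]
The data are as follows.
\begin{itemize}
\item In (2), $\Gamma=0$, $a=\nu$ and $c'=0$.
\item In (7), $\mg=\su(2)\oplus\mr$ and $\Gamma$ is the Levi-Civita form of $\mr$. The group of $\mr$ is $\R\rH^4$ in (7a), and it is $\C\rH^2$ with K\"ahler form $\sigma_3^-$ in (7b). One has $\dd b_i-b_j\wedge b_k=-K\sigma_i^+$, with $K=-\kappa^2$ and $K=-2\kappa^2$, respectively. So $a=\nu K$ and $c'=\nu^{-1}$.
\item In (8a), $\Gamma=\frac12\sum\vartheta_i\otimes\sigma_i^\pm$, $a=0$ and $c'=\mp\nu^{-1}$.
\item In (8b), $\Gamma=\sum(\kappa f_i\otimes e^1\wedge f_i-\vartheta_i\otimes f_j\wedge f_k)$, $b_i=\vartheta_i+\kappa f_i$, $a=\nu\kappa^2$ and $c'=-\nu^{-1}$. This is the algebra of similarities of $\R^3$, and the base is $\R\rH^4$.
\end{itemize}
In every case \eqref{eq:str} holds with
\[
\Psi=\sum_i(\tfrac12b_i+a\xi_i)\otimes h_i+\Gamma^-,\qquad T=(c'-4a)e^{567}+a\sum_i\xi_i\wedge\sigma_i^+,
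\]
and $T$ is $\so(4)$-invariant.
\end{ex}

\begin{proof}[Proof of Theorem \ref{teo:main}]
Sufficiency follows from the examples and Corollary \ref{cor:crit}. Conversely, let $\mg$ be an instanton algebra. If $\ml=0$, then $[X,Y]=-T(X,Y)$, so the metric is $\ad$-invariant and $\mg$ is in (3). If $T=0$, then $R=0$ and $\mg$ is a twist of $\R^7$ by Corollary \ref{cor:nil}. Otherwise Proposition \ref{pro:forms} applies. The following four cases cover all of its possibilities.

\smallskip\noindent\emph{Case 1: \textup{(A)} with $\ml\subset\mt$, or \textup{(B)}.}
In (A) put $r=3$, $U=\R e^7$ and $u_j=a_je^7$. In (B) put $r=2$ and $U=V$. Let $u=\sum u_j$, $K_j=\la u,u_j\ra$ and $P_j=\la e^{2j-1},e^{2j}\ra$, with indices running from $1$ to $r$.

Suppose $u=0$. Then $T$ is the torsion of an algebra in (1), after rotating $u_1$ into $\R e^7$ by $\SU(2)_c$ in case (B). Both curvatures lie in $S^2\mt$, so they agree by Lemma \ref{lm:ker}. By Corollary \ref{cor:nil}, $\mg$ is a twist of (1).

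Suppose $u\neq0$, and write $\Psi=\sum(u_j-\gamma_j)\otimes\omega_j$. Then $\sum\gamma_j=u$, and \eqref{eq:str} reads
\[
\dd z_j=\ii\gamma_j\wedge z_j,\qquad \dd v=\sum_j\la v,u_j\ra\omega_j\quad(v\in U).
\]
From $\dd^2z_j=0$ we see that $\dd\gamma_j$ is a multiple of $\omega_j$. Since $\sum\dd\gamma_j=\dd u$, in fact $\dd\gamma_j=K_j\omega_j$. Decompose $\gamma_j=v_j+\sum_l\gamma_{jl}$, with $v_j\in U$ and $\gamma_{jl}\in P_l$. Then
\begin{equation}\label{eq:toral}
K_j\omega_j=\sum_l\big(\la v_j,u_l\ra\omega_l-\gamma_l\wedge\omega_l(\gamma_{jl})\big).
\end{equation}
The components in $U\otimes P_l$ and in $\Lambda^2P_l$ are
\begin{equation}\label{eq:toral2}
v_l\otimes\gamma_{jl}=0,\qquad \la v_j,u_l\ra-\la\gamma_{ll},\gamma_{jl}\ra=\delta_{jl}K_j\qquad\text{(no sum)}.
\end{equation}
As $\sum K_j=|u|^2$, some $K_l$ is positive. For that index, $v_l\ne0$, and so $\gamma_{jl}=0$ for all $j$.

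In (B) we may assume $K_1>0$. Then $\gamma:=\gamma_2=v_2+\gamma_{22}$, and one of the two summands vanishes. After a rotation by $\exp(\R\sigma_3^-)$, equations \eqref{eq:toral2} give (5).

In (A) we may assume $K_3>0$. Since $\dim U=1$, \eqref{eq:toral2} with $l=3$ gives $v_1=v_2=0$. So $\gamma_1,\gamma_2\in H$. The component of \eqref{eq:toral} in $P_1\otimes P_2$, for $j=1$, is
\[
\gamma_{12}\wedge\omega_1(\gamma_{11})+\gamma_{21}\wedge\omega_2(\gamma_{12})=0.
\]
If $\gamma_{12}\ne0$, this forces $\gamma_{11}=\gamma_{21}=0$. Then $\gamma_1,\gamma_2\in P_2$ and $K_1=0$, so $\gamma_1$ is closed. In this situation $\mg$ is the twist, by $\gamma_1\otimes(\omega_3-\omega_1)$, of the algebra with forms $(0,\gamma_2,\gamma_3+\gamma_1)$. The case $\gamma_{21}\ne0$ is symmetric.

So, up to one twist, $\gamma_1\in P_1$ and $\gamma_2\in P_2$. Acting by $\exp\mt$, we arrange that $\gamma_1=-\kappa_1e^2$ and $\gamma_2=-\kappa_2e^4$. Then $K_1=-\kappa_1^2$, $K_2=-\kappa_2^2$ and $K_3=|u|^2+\kappa_1^2+\kappa_2^2$. This is (6a), with $u=\nu^{-1}e^7$, $\vartheta_3=\gamma_3$ and $\rho=K_3^{-1/2}$.

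\smallskip\noindent\emph{Case 2: $T=c\,e^{567}$, with $\ml$ of type \textup{(II)} or \textup{(III)}.}
Here $\sigma_T=0$. So $R$ is an invariant element of $S^2_0(\ml\cap\su(2)_-)$, and therefore $R=0$. Hence $\Psi:\mg\to\ml$ is a surjective homomorphism. With $\mk=\so(4)$ we have $\hg=\so(4)\ltimes(V\oplus H)$, where $V\cong\su(2)$ and $H$ is abelian. Thus $M=S^3\times\R^4$.

A Levi factor $\ms$ of $\mg$ can be conjugated into the compact algebra $\so(4)\ltimes V$. The homotopy type of $M$ gives $\ms\cong\su(2)$. So $\Psi(\ms)=[\ml,\ml]$ is $\su(2)_-$ or $\su(2)_c$, and $H$ is an irreducible $\ms$-module. It does not occur in $\so(4)\ltimes V$, while $\mg$ surjects onto $\hg/(\so(4)\ltimes V)\cong H$. Therefore $\mg=\ms\oplus H$.

If $\Psi(\ms)=\su(2)_-$, then $\ms$ is the graph of an isomorphism $V\to\su(2)_-$, which is unique up to $\SU(2)_-$. If $\Psi(\ms)=\su(2)_c$, then $\ms$ lies in $\su(2)_c\ltimes V\cong\su(2)\oplus\su(2)$ and meets the graph $\su(2)_c$ trivially. By \eqref{eq:axis}, it is the simple ideal different from $V$. So there are two algebras for each $c$, and they are those of (8a).

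\smallskip\noindent\emph{Case 3: \textup{(A)} with $\ml=\uu(2)$ and $a_1\ne0$, or \textup{(C)} with $a\ne0$.}
We first identify $(T,R)$, using Lemma \ref{lm:base}(i).

In (A), put $\mu=2a_1+a_3$. By \eqref{eq:RA} and \eqref{eq:RB}, the base has scalar curvature $4\mu a_1$. It is Einstein with $W^-=0$, so $\mu a_1\le0$. If $\mu=0$, then $(T,R)$ is the pair of an algebra in (1), and Corollary \ref{cor:nil} applies. Otherwise it is the pair of (6b), with $\nu=\mu^{-1}$ and $6\kappa^2=-\mu a_1$.

In (C), invariance gives $R=r\sum h_i\otimes h_i+R_-$, with $r\in\R$ and $R_-$ an invariant element of $S^2\ml_-$. From \eqref{eq:sigsplit} we get $r=-\frac12a(c+2a)$. Hence
\[
R^B=-\tfrac K2\sum_i\sigma_i^+\otimes\sigma_i^++R_-,\qquad K=a(c+4a),
\]
and $K\le0$ by Lemma \ref{lm:base}(iii). The tensor $R_-$ is determined by $\ml_-$ and by its trace $-\frac32K$. If $K=0$, then $R_-=0$, and $\mg$ is a twist of (2) by Corollary \ref{cor:nil}. If $K<0$, then $\ml_-\ne0$. Take $\nu=(c+4a)^{-1}$, and choose $\kappa$ to match $K$ in Example \ref{ex:quat}. Then $(T,R)$ is the pair of (7a) if $\ml_-=\su(2)_-$, and of (7b) if $\ml_-=\R\sigma_3^-$. The pair of (7a) is also that of (8b), with $\nu$ replaced by $-\nu$.

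It remains to find the complements for the pairs of (6b), (7a) and (7b). Take $\mk=\ml$, which contains the values of $\Psi$ for the corresponding model. In that model, $M=\SU(2)\times\mathcal X$ with $\mathcal X=\R\rH^4$ or $\C\rH^2$. The group $\hat G$ preserves the distribution $V$, so it acts transitively on $\mathcal X$ by isometries. As $\mk|_H$ is the full isotropy algebra of $\mathcal X$, the map $\hg\to\iso(\mathcal X)$ is onto. Its kernel has dimension $3$, so it is the factor $\su(2)$ of the model. Thus \eqref{eq:hyp} holds. Since $\dim\iso(\mathcal X)>7$, Lemma \ref{lm:hyp} applies to every complement.

If $\dim\mm=1$, then $\ms=\su(2)$. For $\R\rH^4$, the algebra $\mk_0$ is the stabilizer in $\so(4)$ of a vector of $H$. It acts non-trivially on $V$ and on $H$, so it is neither $\mm$ nor $\su(2)$. It is therefore a graph, and \eqref{eq:axis} shows that $\ms$ is $\su(2)$ or $\mm$. So every complement is a twist of $\mg_{\su(2)}$ or, for $\R\rH^4$, of $\mg_\mm$.

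In particular, (6b) and (7) are twists of $\mg_{\su(2)}$, while (8b), whose Levi factor is not an ideal, is a twist of $\mg_\mm$. We claim that these twists are trivial. Let $X\in\mg_\ms$ be a unit normal to $\ms\oplus\mn$. Then $\ad_X|_\mn$ commutes with $\mk_0$ and has real eigenvalues. The latter is clear for $\ms=\su(2)$, and for $\ms=\mm$ it follows from Schur's lemma. As $\mk_0$ acts faithfully on $\mn$, a non-trivial twist gives $\ad_X$ a non-real eigenvalue. But in the four models $X=\pm e_1$, and $\ad_{e_1}$ has real eigenvalues. This proves the claim. Hence $\mg$ is a twist of (6b), (7) or (8b).

\smallskip\noindent\emph{Case 4: \textup{(D)}.}
Take $\mk=\ml=\so(3)$. Neither $T$ nor $R$ involves $e_7$, so $\hg$ is the direct sum of the ideals $\R e_7$ and $\mk\oplus\R^6$. The second is a $\mk$-module of the form $\so(3)\otimes\mathcal A$, with $\dim\mathcal A=3$. By equivariance, its bracket is
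\[
[x\otimes v,y\otimes w]=[x,y]\otimes vw
\]
for a commutative product on $\mathcal A$. This product has a unit, with $\mk=\so(3)\otimes1$. It is associative by the Jacobi identity for $x\otimes v$, $x\otimes v'$, $y\otimes w$.

For each ideal $I\subset\mathcal A$ of dimension $2$, the algebra $\mg_I=\R e_7\oplus(\so(3)\otimes I)$ is both a complement and an ideal of $\hg$. Its identification with $\R^7$ is $\mk$-equivariant, so it has the form $z_i=p\alpha_i+q\beta_i$. If $\mg$ contains $\so(3)\otimes I$, then $\mg=\R(e_7+D)\oplus(\so(3)\otimes I)$ for some $D\in\mk$, which is a twist of $\mg_I$. Now $\mathcal A$ is a product of local algebras, which leaves four possibilities.

\emph{$\mathcal A$ is local.} Its maximal ideal $I$ is nilpotent, and $I^2\ne0$ because $T\ne0$. So $\mg_I$ is in (4a), and Corollary \ref{cor:nil} applies.

\emph{$\mathcal A=\R^3$.} Here $\hg=\R\oplus\su(2)^3$, $\mk$ is diagonal, and $M=\R\times S^3\times S^3$. So $\mg$ contains a copy of $\su(2)\oplus\su(2)$. This copy is the sum of two factors, or else the sum of one factor and a graph in the other two. The second option meets $\mk$, by \eqref{eq:axis}. Hence $\mg$ is a twist of (4c) with $\varepsilon=1$.

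\emph{$\mathcal A=\R\times\R[x]/(x^2)$.} Here $\hg=\R\oplus\ms_1\oplus(\ms_2\ltimes\R^3)$ with $\ms_1\cong\ms_2\cong\su(2)$, and $M$ is homotopy equivalent to $S^3$. A Levi factor of $\mg$ is thus a copy of $\su(2)$, which we conjugate into $\ms_1\oplus\ms_2$. By \eqref{eq:axis} it is $\ms_1$ or $\ms_2$. If it is $\ms_1$, we apply Lemma \ref{lm:nil} to $\mg/\ms_1\subset\so(3)\ltimes\R^4$. Since $\so(3)$ has rank one, $\mg$ is a twist of $\mg_I$ with $I=\R\times\R x$, which is in (4b). If it is $\ms_2$, the radical of $\mg$ is solvable of dimension $4$, so it does not lie in the centralizer $\R\oplus\ms_1$ of $\ms_2$. Decomposing under $\ms_2$, we find $\ms_2\ltimes\R^3\subset\mg$. So $\mg$ is a twist of (4c) with $\varepsilon=0$.

\emph{$\mathcal A=\R\times\C$.} Here \eqref{eq:hyp} holds with $\mathcal X=\R\rH^3$. If $\mg$ contains $\ssl(2,\C)$, it is a twist of (4c) with $\varepsilon=-1$. Otherwise it is a twist of (4d), by Lemma \ref{lm:hyp} and Example \ref{ex:so3}.
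\end{proof}

\begin{cor}\label{cor:solv}
The nilpotent instanton algebras are $\R^7$ and those in \textup{(1)}, \textup{(2)} and \textup{(4a)}. In particular, they have step at most $2$. The solvable instanton algebras are their twists, and these are unimodular. Every other instanton algebra contains $\su(2)$.
\end{cor}
\begin{proof}
All the remaining algebras in Theorem \ref{teo:main} contain $\su(2)$. A twist does not change the bracket on the commutator ideal, nor the traces $\tr\ad_X$. If $X$ is dual to $\eta$, the twist replaces $\ad_X$ by $\ad_X+|\eta|^2D$, where the two summands commute. So a non-trivial twist of a nilpotent algebra is not nilpotent.
\end{proof}

\begin{remark}
In (4a), adding a multiple of $\alpha_i$ to $\beta_i$ makes $p$ and $q$ orthogonal. The family can then be written as $z_i=e^{\ii\tau}(x_i+\ii y_i)$, with $\dd x_i=0$ and $\dd y_i=\nu\,x_j\wedge x_k$. Its Lee form is $\nu\cos(3\tau)e^7$, and $\cos(3\tau)=0$ gives the third family of \cite{CdBM}.
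\end{remark}

\section{The Connections \texorpdfstring{$\nabla^\lambda$}{with Parameter} on Unimodular Lie Groups}\label{sec:lambda}

For $\lambda\neq1$, the instanton condition expresses the Ricci tensor in terms of $T$ and $S$. We will see that the resulting expression has a sign which no unimodular group allows. Put
\[
n=|T|^2,\qquad w=\la T,\varphi\ra^2+|\theta|^2,\qquad \Pi(Z)=\sum_s\la e_s\ip T,Z\ip\varphi\ra^2.
\]
For a bilinear form $L$, we abbreviate $L(Z,Z)$ to $L(Z)$.

\subsection{Algebraic Estimates}

\begin{lm}\label{lm:alg}
One has $2\la\sigma_T,\psi\ra=w-n$ and $\sum_s\Pi(e_s)=2n+w$. For every unit vector $Z$,
\[
\Pi(Z)\le3n,\qquad \hat\sigma_T(Z)+\Pi(Z)\le\tfrac13(n+5w).
\]
\end{lm}
\begin{proof}
The first identity compares two $\rG_2$-invariant quadratic forms in $T$. It suffices to check it on one element of each irreducible summand of $\Lambda^3$. For $T=\varphi$, $\im\Omega$ and $e^7\wedge\sigma_3^-$, both sides equal $42$, $12$ and $-2$, respectively. For the second identity, use $\sum_s\la\beta,e_s\ip\varphi\ra^2=|\beta|^2+\la\beta\wedge\beta,\psi\ra$ for $\beta\in\Lambda^2$. It gives $\sum\Pi(e_s)=3n+2\la\sigma_T,\psi\ra$.

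For the inequalities we may take $Z=e_7$. Decompose $T$ under $\SU(3)$:
\[
T=f\,\omega\wedge e^7+m\re\Omega+m'\im\Omega+x\ip\tfrac12\omega^2+(y\ip\im\Omega)\wedge e^7+T'.
\]
Here $f,m,m'\in\R$, $x,y\in\R^6$, and $T'$ lies in the summands of dimensions $8$ and $12$. Then $\Pi(Z)=9f^2+4|x|^2$, and
\[
n=3f^2+4m^2+4m'^2+2|x|^2+2|y|^2+|T'|^2,\qquad w=(3f+4m)^2+16m'^2+4|x+y|^2.
\]
In particular $\Pi(Z)\le3n$. By \eqref{eq:isig},
\[
\hat\sigma_T(Z)=-\la T,(e_7\ip T)\cdot\im\Omega\ra=\la T,3f\re\Omega+y\ip\omega^2\ra=12fm+4\la x,y\ra.
\]
Therefore
\[
n+5w-3\hat\sigma_T(Z)-3\Pi(Z)=21(f+2m)^2+84m'^2+10|x|^2+28\la x,y\ra+22|y|^2+|T'|^2,
\]
which is non-negative because $14^2<10\cdot22$.
\end{proof}

The next lemma follows the method of Lauret \cite{La}.

\begin{lm}\label{lm:lauret}
Let $\mg$ be a unimodular metric Lie algebra which is not semisimple, and let $Y\in\mg$. Then the quadratic form $Z\mapsto\Ric^g(Z)+\la[Y,Z],Z\ra$ is not negative definite.
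\end{lm}
\begin{proof}
Let $\mn\neq0$ be the nilradical, with Ricci operator $\Ric^\mn$. There is a positive definite symmetric endomorphism $E$ of $\mn$ such that, for every derivation $D$ of $\mn$,
\[
\tr(E\Ric^\mn)\ge0,\qquad \tr(E[D,D^*])\ge0,\qquad \tr(ED)=\tr D.
\]
If $\mn$ is abelian, take $E=\mathrm{Id}$. Otherwise, these properties are proved in \cite[\S2]{La} for $E=\mathrm{Id}+\beta/\|\beta\|^2$, where $\beta$ is the stratum label of $\mn$ in a suitable orthonormal basis.

Let $\{y_a\}$ be an orthonormal basis of $\mn^\perp$, and put $D_a=\ad_{y_a}|_\mn$. Since $\mg$ is unimodular and its Killing form vanishes on $\mn$, for $Z\in\mn$ we have
\[
\Ric^g(Z)=\Ric^\mn(Z)+\tfrac12\sum_a\la[D_a,D_a^*]Z,Z\ra+\tfrac14\sum_{a,b}\la[y_a,y_b],Z\ra^2.
\]
Also $\tr(E\ad_Y|_\mn)=\tr(\ad_Y|_\mn)=0$, because $\mg$ and the reductive algebra $\mg/\mn$ are both unimodular. So the trace of our quadratic form against $E$ is non-negative.
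\end{proof}

\subsection{The Instanton Condition for \texorpdfstring{$\lambda\neq1$}{Other Parameters}}

\begin{proof}[Proof of Theorem \ref{teo:lambda}]
Left-invariant metrics on solvable groups have non-positive scalar curvature \cite{Mi}. The sufficiency is clear, so assume that $\nabla^\lambda$ is an instanton, with $t\ne0$. If $\nabla^\lambda=\nabla^g$, then the Riemannian curvature lies in $S^2\mg_2$. So $g$ is Ricci-flat, hence flat. We suppose $\lambda T\ne0$ and derive a contradiction.

Let $Z$ be a unit vector and $\zeta=Z\ip\varphi$, so that $\zeta\perp\mg_2$. We pair \eqref{eq:Rlam} with $\zeta\otimes\zeta$. The tensors $R^\lambda$, $R$ and $R^\top$ contribute nothing. Using \eqref{eq:Rtop} and dividing by $t$, we obtain
\[
\la\Theta,\tfrac12\zeta\wedge\zeta\ra=-(1+t)\Pi(Z),\qquad\text{where }\Theta=N-2t\sigma_T.
\]
Since $\psi=\frac12\zeta\wedge\zeta+Z\wedge(Z\ip\psi)$, the left side is $\la\Theta,\psi\ra-\hat\Theta(Z)$. Summing over an orthonormal basis gives
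\begin{equation}\label{eq:trace}
3\la\Theta,\psi\ra=-(1+t)(2n+w).
\end{equation}
Consequently,
\begin{equation}\label{eq:Nhat}
\hat N(Z)=2t\hat\sigma_T(Z)+(1+t)U(Z),\qquad U(Z):=\Pi(Z)-\tfrac13(2n+w).
\end{equation}

By unimodularity, $\la N,\psi\ra=-\nabla_i\theta_i=0$. With Lemma \ref{lm:alg}, equation \eqref{eq:trace} becomes $\lambda(5n-2w)=n-4w$. By \eqref{eq:ric}, the scalar curvature of $g$ is $2w-\frac12n$, so $4w\le n$. Since $\lambda\neq0$ and $n>0$, we conclude that
\begin{equation}\label{eq:lam}
4w<n,\qquad \lambda=\frac{n-4w}{5n-2w}\in\big(0,\tfrac15\big].
\end{equation}
In particular $1+t\ne0$. Substituting \eqref{eq:Nhat} into \eqref{eq:contr} and \eqref{eq:ric}, and omitting the argument $Z$, we get
\[
(1+4t)U+4S+4t\big(\hat\sigma_T+|Z\ip T|^2\big)=0,\qquad
\Ric^g=(1+t)\big(\hat\sigma_T+\tfrac12U\big)-S+\tfrac12|Z\ip T|^2.
\]
Eliminating $|Z\ip T|^2$ and using \eqref{eq:lam}, we find
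\[
\Ric^g+\frac{\lambda}{\lambda-1}S=\frac\lambda2\big(\hat\sigma_T+\gamma U\big),\qquad
\gamma=\frac{2-\lambda}{2(1-\lambda)}=\frac{9n}{4(2n+w)}.
\]
Now $\gamma U=\gamma\Pi-\frac34n$ and $0<\gamma-1\le(n-4w)/(8n)$. By Lemma \ref{lm:alg},
\[
\hat\sigma_T+\gamma U\le\tfrac13(n+5w)+\tfrac38(n-4w)-\tfrac34n=-\tfrac1{24}(n-4w)<0.
\]
So $\Ric^g+\frac\lambda{\lambda-1}S$ is negative definite. But $S(Z)=-\la[\theta,Z],Z\ra$, and a Lie algebra of dimension $7$ is not semisimple. This contradicts Lemma \ref{lm:lauret}.
\end{proof}

\end{document}
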